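\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={140mm,220mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecturealpha}{Conjecture}
\renewcommand{\theconjecturealpha}{\Alph{conjecturealpha}}
\newtheorem{questionalpha}[conjecturealpha]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\Bl{B\ell}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sign}{sign}

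\begin{document}

\title[The core of a concordance class]{The core of a knot concordance class and von Neumann rho-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each knot $K$ and each integer $n\ge1$ we attach a linking form, the core of $K$, which is a subquotient of the Blanchfield form of every knot concordant to $K$ modulo $n.5$-solvability. We show that the von Neumann $\rho$-invariants of order $n$ are constant on a tower of isotropic submodules whose failure to be self-annihilating is bounded by the core. In particular, these invariants vanish as soon as the Alexander polynomials of the knots in the class of $K$ have no common factor. This removes both the solvability and the coprimality hypothesis from a theorem of M.~H.~Kim, S.-G.~Kim and T.~Kim. As an application, we construct $n$-solvable knots of each genus $g\ge2$ whose Alexander polynomial divides that of every concordant knot. We also prove that two knots with coprime Alexander polynomials and doubly slice connected sum are $n$-solvable for all $n$.
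\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{slice} if it bounds a locally flat disk in the $4$-ball, and $K$ is \emph{concordant} to $J$ if $K\#-J$ is slice. Connected sum turns the set of concordance classes into an abelian group $\cC$. Levine \cite{Lev} computed the algebraic counterpart of $\cC$ by splitting Seifert forms along the irreducible factors of the Alexander polynomial. How much of this splitting survives in $\cC$ is unknown. The basic expectation is the following.

\begin{conjecturealpha}[see \cite{KKK}]\label{conj:A}
If $\Delta_K$ and $\Delta_J$ are coprime and $K\#J$ is slice, then $K$ and $J$ are slice.
\end{conjecturealpha}

Cha \cite{Cha} distinguishes a left and a right version of primary decomposition. Conjecture~\ref{conj:A} belongs to the left version. Injectivity in the right version is the next question, and an affirmative answer to it would imply the conjecture.

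\begin{questionalpha}\label{question:B}
Suppose that for each irreducible polynomial $\lambda$, the knot $K$ is concordant to a knot whose Alexander polynomial is prime to $\lambda$. Is $K$ slice?
\end{questionalpha}

The evidence for Conjecture~\ref{conj:A} consists of splitting theorems for sliceness obstructions: for Casson--Gordon invariants \cite{SGKim}, for metabelian $\rho$-invariants \cite{KK08}, and for higher-order $\rho$-invariants when the higher-order Blanchfield forms split \cite{KK14}. Related results on special families of knots are in \cite{CHL11,TKim17}. The strongest general statement concerns the solvable filtration $\{\cF_h\}$ of $\cC$, due to Cochran, Orr and Teichner \cite{COT1}. M.~H.~Kim, S.-G.~Kim and T.~Kim \cite[Theorem~1.1]{KKK} proved that $K$ has vanishing $\rho$-invariants of order $n$ provided that
\[
\gcd(\Delta_K,\Delta_J)=1,\qquad K\in\cF_n,\qquad K\#J\in\cF_{n.5}.
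\]

We prove a theorem which holds for every knot. Some terminology is needed to state it; details are in Sections~\ref{section:background} and~\ref{section:core}. Call $K$ and $J$ \emph{$h$-equivalent} if $K\#-J\in\cF_h$. A submodule $P$ of a linking form $A$ is \emph{isotropic} if $P\subset P^\perp$, and then we call the linking form $P^\perp/P$ a \emph{reduction} of $A$. The $\rho$-invariants of order $n$ are built in stages. At stage $k$ there is a Blanchfield form $\cA_k$ over a principal ideal domain $\cR_k=\K_k[t^{\pm1}]$, and each $x_k\in\cA_k$ determines a representation, with its $\rho$-invariant and its form $\cA_{k+1}$. A \emph{tower of height $n$} prescribes at each stage $k<n$ an isotropic submodule $P_k\subset \cA_k$ from which $x_k$ is taken. The tower is \emph{constant} if all the resulting $\rho$-invariants equal $\rho_0(K)$, the average of the Levine--Tristram signature. Thus $K$ has vanishing $\rho$-invariants of order $n$ exactly when $\rho_0(K)=0$ and there is a constant tower of height $n$ with $P_k^\perp/P_k=0$ throughout.

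\begin{theorem}\label{theorem:main}
Let $n\ge1$. For every knot $K$ there is a linking form $\cB_n(K)$ over $\Q[t^{\pm1}]$, depending up to isometry only on the class of $K$ in $\cC/\cF_{n.5}$, with the following properties.
\begin{enumerate}
\item $\cB_n(K)$ is a reduction of the rational Blanchfield form of every knot that is $n.5$-equivalent to $K$.
\item $K$ has a constant tower of height $n$ in which $P_0^\perp/P_0\cong\cB_n(K)$ and every $P_k^\perp/P_k$ is a reduction of $\cB_n(K)\otimes_{\Q[t^{\pm1}]}\cR_k$.
\item If $\Delta_K$ and $\Delta_J$ are coprime, then $\cB_n(K\#J)\cong\cB_n(K)\oplus\cB_n(J)$.
\end{enumerate}
\end{theorem}

We call $\cB_n(K)$ the \emph{core} of $K$. It is an actual form rather than a Witt class. Forgetting it leaves a statement about polynomials.

\begin{corollary}\label{corollary:gcd}
Let $n\ge 1$, and let $d$ be the degree of the greatest common divisor of the Alexander polynomials of all knots that are $n.5$-equivalent to $K$. Then $K$ has a constant tower of height $n$ with $\dim_{\K_k}P_k^\perp/P_k\le d$ at every stage. If $d=0$, then $K$ has vanishing $\rho$-invariants of order $n$.
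\end{corollary}

\begin{proof}
By Theorem~\ref{theorem:main}(1), the order of $\cB_n(K)$ divides each of these polynomials. Hence $\dim_{\K_k}\cB_n(K)\otimes\cR_k=\dim_\Q\cB_n(K)\le d$, and part (2) gives the tower. If $d=0$, then $P_0=P_0^\perp$. The rational Blanchfield form is then metabolic, so $\rho_0(K)=0$.
\end{proof}

In particular, a knot as in Question~\ref{question:B} has vanishing $\rho$-invariants of all orders, although no single knot concordant to it is assumed to have a polynomial prime to $\Delta_K$. For $n\ge1$ the theorem of \cite{KKK} is a special case of the corollary, since its hypotheses force $d=0$; for $n=0$ it follows from \cite{Lev}. When $d>0$ the bound does not deteriorate as $k$ grows. Theorem~\ref{theorem:relative} gives a further extension, in which a higher-order Alexander module takes the place of the classical one.

The case $d>0$ has content. Using it, we show that the core can be as large as Theorem~\ref{theorem:main}(1) permits, and that this may first happen at any level of the filtration.

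\begin{theorem}\label{theorem:realization}
Let $n\ge1$. Let $R$ be a knot with a nonsingular Seifert matrix $V$ of size $2g$, and suppose that $\Delta_R$ has no rational root. Then there is a knot $K$ with Seifert matrix $V$ such that $K\#-R\in\cF_n$ and $\cB_n(K)$ is the whole rational Blanchfield form of $K$. Consequently $\Delta_K$ divides $\Delta_J$ for every knot $J$ that is $n.5$-equivalent to $K$.
\end{theorem}

\begin{corollary}\label{corollary:genus}
For all $n\ge1$ and $g\ge2$ there is an $n$-solvable knot of genus $g$ and concordance genus $g$ whose Alexander polynomial divides that of every knot concordant to it.
\end{corollary}

\begin{proof}
Let $B$ be the companion matrix of $x^g-2$ and put $V=\left(\begin{smallmatrix}0&B+I\\B^T&0\end{smallmatrix}\right)$. This is a nonsingular metabolic Seifert matrix, so it is realized by a slice knot $R$ \cite[Proposition~12.2.1]{Kaw}. The roots of $\Delta_R$ are the numbers $(\beta/(\beta+1))^{\pm1}$ with $\beta^g=2$, and they are irrational. Apply Theorem~\ref{theorem:realization}, and recall that $\deg\Delta_J$ is at most twice the genus of $J$.
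\end{proof}

For comparison, the knots of \cite{TKim17} are not concordant to any knot with coprime polynomial and are detected at order one, while \cite{KK14,KKK} give $2$-solvable knots of concordance genus two.

One would like to conclude from $\cB_n(K)=0$ that $K$ is itself $n.5$-solvable. We do not prove this, and we do not settle Conjecture~\ref{conj:A} or Question~\ref{question:B}. The difficulty is that our representations ignore part of the Alexander module of a $4$-manifold, whereas the derived series does not. For doubly slice sums a second disk is available to kill that part, and we obtain solvability itself. Put $\Lambda=\Z[t^{\pm1}]$. We say that $K$ is \emph{weakly doubly $h$-solvable} if its zero surgery $M(K)$ bounds two $h$-solutions $W^\pm$ for which
\[
H_1(M(K);\Lambda)\longrightarrow H_1(W^+;\Lambda)\oplus H_1(W^-;\Lambda)
\]
is an isomorphism. This is a homological form of T.~Kim's double solvability \cite{TKim06}. A doubly slice knot has this property for every $h$, because its two disk exteriors have union $S^1\times S^3$.

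\begin{theorem}\label{theorem:double}
Let $h\ge1$ be a half-integer, and let $\Delta_K$ and $\Delta_J$ be coprime. If $K\#J$ is weakly doubly $h$-solvable, then so are $K$ and $J$. In particular, if $K\#J$ is doubly slice, then $K$ and $J$ lie in $\bigcap_h\cF_h$.
\end{theorem}

Under the doubly slice hypothesis, a splitting theorem for correction terms was proved in \cite{KK16}.

Our starting point is an idea from \cite{KKK}. There a cobordism from $M(K)$ to $M(J)$ is capped off with an $n$-solution for $J$, and the first representation is chosen to be abelian on the cap. We use no cap. Instead we stack copies of a cobordism from $M(K)$ to itself, in the manner of an Eilenberg swindle, and use up one copy at each stage to keep the representation abelian at the far end. The core measures what cannot be cut off in this way.

We work in the topological category. Manifolds are compact and oriented, and homology has integer coefficients unless others are shown.

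Section~\ref{section:background} recalls the solvable filtration and the $\rho$-invariants. Section~\ref{section:core} constructs the core. Theorems~\ref{theorem:main}, \ref{theorem:realization} and~\ref{theorem:double} are proved in Sections~\ref{section:main}, \ref{section:realization} and~\ref{section:double}, respectively.

\section{The solvable filtration and towers of $\rho$-invariants}\label{section:background}

This section collects the material from \cite{COT1} on which the proofs rest.

\subsection{The solvable filtration}
We write $G^{(k)}$ for the $k$th derived subgroup of a group $G$.

\begin{definition}
Let $n\ge0$ be an integer. A connected spin $4$-manifold $W$ with $\partial W=M(K)$ and $\pi=\pi_1(W)$ is an \emph{$n$-solution} for $K$ if $H_1(M(K))\to H_1(W)$ is an isomorphism and there are classes
\[
\ell_1,\dots,\ell_r,\ d_1,\dots,d_r\in H_2(W;\Z[\pi/\pi^{(n)}]),\qquad 2r=b_2(W),
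\]
with equivariant intersection numbers $\ell_i\cdot\ell_j=0$ and $\ell_i\cdot d_j=\delta_{ij}$. It is an \emph{$n.5$-solution} if moreover the $\ell_i$ lift to classes in $H_2(W;\Z[\pi/\pi^{(n+1)}])$ whose intersection numbers with one another vanish. The subgroup $\cF_h\subset\cC$ consists of the \emph{$h$-solvable} knots, those that have an $h$-solution.
\end{definition}

This is the formulation of \cite{KKK}. In \cite{COT1} the numbers $d_i\cdot d_j$ and the self-intersections are also required to vanish. Our arguments apply to either version.

\subsection{The von Neumann $\rho$-invariant}
Let $X$ be a $4$-manifold and $\Phi\colon\pi_1(X)\to G$ a homomorphism to a countable group. The signature defect $\sign^{(2)}_G(X)-\sign(X)$ equals the sum of the invariants $\rho(M,\Phi|_M)$ over the oriented boundary components $M$ of $X$. The invariant $\rho(M,\phi)$ does not change if $\phi$ is composed with an injective homomorphism, and for fixed $M$ it is bounded independently of $G$ and $\phi$ \cite{CG}. For the abelianization $\epsilon\colon\pi_1(M(K))\to\Z$ we have $\rho(M(K),\epsilon)=\rho_0(K)$ \cite{COT2}.

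\subsection{The rationally universal solvable groups}\label{subsection:groups}
Let $\Gamma_0=\langle t\rangle$. Given $\Gamma_k$, let $\cK_k$ and $\K_k$ be the skew fields of fractions of $\Q\Gamma_k$ and $\Q\Gamma_k^{(1)}$, let $\cR_k\subset\cK_k$ be obtained from $\Q\Gamma_k$ by inverting the nonzero elements of $\Q\Gamma_k^{(1)}$, and set
\[
\Gamma_{k+1}=(\cK_k/\cR_k)\rtimes\Gamma_k.
\]
By \cite[Section~3]{COT1}, $\Gamma_k$ is poly-(torsion-free abelian), $\Gamma_k^{(k+1)}=1$, and $\cR_k$ is a skew Laurent polynomial ring $\K_k[t^{\pm1}]$. It is a left and right PID, so $\cK_k/\cR_k$ is an injective $\cR_k$-module. The semidirect products provide projections $\Gamma_k\to\Gamma_m$ and inclusions $\iota\colon\Gamma_m\to\Gamma_k$ for $m\le k$.

Let $X$ be a space with a preferred isomorphism $\epsilon\colon H_1(X)\to\Gamma_0$. By a \emph{representation of order $k$} we mean a homomorphism $\pi_1(X)\to\Gamma_k$ that projects to $\epsilon$. Conjugate representations define isomorphic coefficient systems. We use the following facts, in which a representation of order $k$ is given on the manifold concerned.

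\begin{enumerate}
\item[(F1)] $H_*(M(K);\cK_k)=0$. If $W$ is an $h$-solution, then $H_*(W;\cK_k)$ is concentrated in degree two, where it has dimension $b_2(W)$ \cite[Propositions~2.9, 2.11, 4.3]{COT1}.
\item[(F2)] If $W$ is an $h$-solution with $h\ge k+\frac12$, then its signature defect is zero \cite[Theorem~4.2]{COT1}.
\item[(F3)] For a representation $\phi$ on $M=M(K)$, put $\cA(\phi)=H_1(M;\cR_k)$. Duality, the Bockstein map and evaluation give isomorphisms
\[
\cA(\phi)\cong H^2(M;\cR_k)\cong H^1(M;\cK_k/\cR_k)\cong\Hom_{\cR_k}(\cA(\phi),\cK_k/\cR_k),
\]
which define a nonsingular Hermitian form $\Bl$ on $\cA(\phi)$ \cite[Theorem~2.13]{COT1}.
\end{enumerate}

\subsection{Towers}
The lifts to $\Gamma_{k+1}$ of a representation of order $k$ on $X$, up to conjugation by $\cK_k/\cR_k$, correspond to the elements of $H^1(X;\cK_k/\cR_k)$. The zero class corresponds to composition with $\iota$. By (F3), each $x\in\cA(\phi)$ therefore determines a lift $\phi_x$ of $\phi$, of which we fix a representative \cite[Theorem~3.5]{COT1}.

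\begin{definition}
Let $\phi$ be a representation of order $m<n$ on $M(K)$. A \emph{tower of height $n$ over $\phi$} is a family of representations produced as follows. It contains $\phi$. For each member $\psi$ of order less than $n$, an isotropic submodule $P(\psi)\subset\cA(\psi)$ is specified, and $\psi_x$ is a member for every $x\in P(\psi)$. The tower is \emph{constant} if $\rho(M(K),\psi)=\rho(M(K),\phi)$ for all members $\psi$.
\end{definition}

The towers in the introduction are those over $\epsilon$, with $\cA_k=\cA(\psi)$ and $P_k=P(\psi)$ for $\psi$ of order $k$. Following \cite[Theorem~4.6]{COT1} and \cite{KKK}, a knot $K$ has \emph{vanishing $\rho$-invariants of order $n$} if $\rho_0(K)=0$ and there is a constant tower of height $n$ over $\epsilon$ with $P(\psi)=P(\psi)^\perp$ for all $\psi$ of order less than $n$.

\section{The core}\label{section:core}

\subsection{Reductions of linking forms}
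A \emph{linking form} over $\cR_k$ is a finitely generated torsion module $A$ with a nonsingular Hermitian form taking values in $\cK_k/\cR_k$. Write $\dim$ for dimension over $\K_k$. Every submodule $P$ satisfies $\dim P+\dim P^\perp=\dim A$ and $P^{\perp\perp}=P$. If $P$ is isotropic, then $P^\perp/P$ is again a linking form. We write $B\preceq A$ if $B$ is isometric to such a reduction of $A$.

If $P\subset P'$ are both isotropic, then $P'^\perp/P'$ is the reduction of $P^\perp/P$ by $P'/P$, and every reduction of $P^\perp/P$ arises in this way. Hence $\preceq$ is transitive. If $B\preceq A$ and $\dim B\ge\dim A$, then $B\cong A$.

\subsection{Chains}\label{subsection:chains}
Let $C$ be the standard cobordism between $M(K)\sqcup M(K')$ and $M(K\#K')$, built with a $1$-handle and a $2$-handle that identifies the meridians \cite[p.~113]{COT2}. It is homotopy equivalent to the union of $M(K)$ and $M(K')$ along a meridian. The group $H_2(C)$ is generated by the two capped Seifert surfaces, so the intersection form of $C$ is zero. The inclusions induce isomorphisms
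\begin{equation}\label{equation:C}
H_1(M(K);\Lambda)\oplus H_1(M(K');\Lambda)\cong H_1(C;\Lambda)\cong H_1(M(K\#K');\Lambda).
\end{equation}
For a representation of order $k$ on $C$, the meridian is $\cK_k$-acyclic, so $H_*(C;\cK_k)=0$ by (F1). In particular $C$ has zero signature defect.

\begin{definition}
An \emph{$h$-block} from $K$ to $J$ is a union $C\cup W$, where $W$ is an $h$-solution for $K\#-J$. Its boundary is $M(K)\sqcup-M(J)$. An \emph{$h$-chain} from $K$ to $J$ is obtained by gluing end to end a nonempty finite sequence of $h$-blocks, from $K=K_0$ to $K_1$, from $K_1$ to $K_2$, and so on up to $J$.
\end{definition}

An $h$-chain from $K$ to $J$ exists if and only if the knots are $h$-equivalent. Its first homology is infinite cyclic, and the meridians of all the $K_i$ represent the same generator. Reversing the orientation of a chain $Y$ gives a chain $\overline Y$ from $J$ to $K$. Chains are examples of the $h$-cylinders of Cochran and T.~Kim \cite{CK}. The next lemma is the relative form of \cite[Theorems~3.6, 4.2 and 4.4]{COT1}; compare \cite{CK}.

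For a representation $\Phi$ of order $k$ on a chain $Y$ from $K$ to $J$, put
\begin{align*}
\cL(Y,\Phi)&=\Ker\{H_1(M(K);\cR_k)\oplus H_1(M(J);\cR_k)\to H_1(Y;\cR_k)\},\\
P(Y,\Phi)&=\Ker\{H_1(M(K);\cR_k)\to H_1(Y;\cR_k)\}.
\end{align*}

\begin{lemma}\label{lemma:chain}
Let $Y$ be an $h$-chain from $K$ to $J$, and let $\Phi$ be a representation of order $k$ on $Y$ with restrictions $\phi$ to $M(K)$ and $\phi'$ to $M(J)$.
\begin{enumerate}
\item If $h\ge k+\frac12$, then $\rho(M(K),\phi)=\rho(M(J),\phi')$.
\item If $h\ge k+1$, then $\cL(Y,\Phi)$ is self-annihilating in $\cA(\phi)\oplus-\cA(\phi')$.
\item If $h\ge k+1$ and $x\in P(Y,\Phi)$, then $\Phi$ has a lift to $\Gamma_{k+1}$ which restricts to $\phi_x$ on $M(K)$ and to a conjugate of $\iota\phi'$ on $M(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain is a union of $h$-solutions $W_i$ and copies of $C$. Part (1) follows from (F2) and the additivity of signatures.

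Assume $h\ge k+1$, and drop the index $k$. By (F1) and Mayer--Vietoris, $H_1(Y;\cK)=0$ and $H_2(Y;\cK)\cong H_2(Y,\partial Y;\cK)$ has dimension $N=\sum_ib_2(W_i)$. Since $\Gamma_k^{(k+1)}=1$, the classes $\ell_j,d_j$ of all the $W_i$ define $N$ classes $e_1,\dots,e_N\in H_2(Y;\cR)$. Their intersection matrix is a sum of blocks $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$, hence invertible over $\cR$. So they form a basis over $\cK$.

Let $T$ be the torsion submodule of $H_2(Y,\partial Y;\cR)$. Given $u\in H_2(Y,\partial Y;\cR)$, subtract an $\cR$-combination of the $e_j$ to make it orthogonal to every $e_j$. The result vanishes over $\cK$, so it lies in $T$. As the $e_j$ have zero boundary, the exact sequence of the pair gives
\[
\partial T=\partial H_2(Y,\partial Y;\cR)=\cL(Y,\Phi).
\]

Since $H^1(Y;\cK)=0$, duality and the Bockstein map identify $T$ with $H^1(Y;\cK/\cR)$. Under this identification and (F3), the map $\partial\colon T\to H_1(\partial Y;\cR)$ is, up to sign, the restriction $H^1(Y;\cK/\cR)\to H^1(\partial Y;\cK/\cR)$. Thus $z\in\partial T$ if and only if the homomorphism $\Bl(z,-)$ extends over $H_1(Y;\cR)$. Because $\cK/\cR$ is injective, this happens if and only if $\Bl(z,-)$ vanishes on $\cL(Y,\Phi)$. Hence $\partial T=\cL(Y,\Phi)^\perp$, which proves (2).

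If $x\in P(Y,\Phi)$, then $(x,0)\in\cL(Y,\Phi)=\partial T$. So some class in $H^1(Y;\cK/\cR)$ restricts to the class of $x$ on $M(K)$ and to zero on $M(J)$. The corresponding lift proves (3).
\end{proof}

\subsection{The core of a chain}
Throughout this subsection $h\ge k+1$. By Lemma~\ref{lemma:chain}(2), the submodule $P=P(Y,\Phi)$ is isotropic. We call
\[
\cB(Y,\Phi)=P^\perp/P
\]
the \emph{core} of $(Y,\Phi)$, and we omit $\Phi$ from the notation when $k=0$.

\begin{lemma}\label{lemma:core}
Let $Y$, $\Phi$, $\phi$ and $\phi'$ be as in Lemma~\ref{lemma:chain}.
\begin{enumerate}
\item $\cB(Y,\Phi)\cong\cB(\overline Y,\Phi)$. Hence $\cB(Y,\Phi)$ is a reduction of both $\cA(\phi)$ and $\cA(\phi')$.
\item If $Y'$ is a chain made of consecutive blocks of $Y$, then $\cB(Y,\Phi)\preceq\cB(Y',\Phi|_{Y'})$.
\item If $k\le l\le h-1$, then $\cB(Y,\iota\Phi)\cong\cB(Y,\Phi)\otimes_{\cR_k}\cR_l$, where $\iota\colon\Gamma_k\to\Gamma_l$.
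\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cL=\cL(Y,\Phi)$ and $Q=P(\overline Y,\Phi)$. An element $a\in\cA(\phi)$ annihilates the projection of $\cL$ to $\cA(\phi)$ if and only if $(a,0)\in\cL^\perp=\cL$, that is, $a\in P$. So this projection is $P^\perp$. In the same way the projection to $\cA(\phi')$ is $Q^\perp$. Thus $\cL/(P\oplus Q)$ is the graph of an isomorphism $P^\perp/P\to Q^\perp/Q$. It is an isometry because $\cL$ is isotropic. This proves (1).

If $Y'$ is an initial segment of $Y$, then $P(Y',\Phi|_{Y'})\subset P(Y,\Phi)$. Both submodules are isotropic, so (2) holds in this case. By (1) it also holds for a final segment. A general $Y'$ is a final segment of an initial segment.

The domain $\cR_l$ is torsion-free, hence flat, over the PID $\cR_k$. So the homology modules, the kernels $\cL$ and $P$, and the projection $P^\perp$ of $\cL$ all commute with extension of scalars. The maps in (F3) are natural in the coefficients, which gives (3).
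\end{proof}

\subsection{The core of a knot}
Fix $n\ge1$. In this subsection all chains are $n.5$-chains and $k=0$.

\begin{proposition}\label{proposition:minimal}
Among the chains between knots that are $n.5$-equivalent to $K$, choose one, $Y_0$, whose core has the least dimension. Then $\cB(Y_0)\preceq\cB(Y)$ for every such chain $Y$. Moreover $\cB(Y_0)$ is the core of a chain from $K$ to $K$.
\end{proposition}

\begin{proof}
All the knots involved are $n.5$-equivalent, so by inserting blocks we can build a chain $Y_1$ from $K$ to $K$ that contains both $Y_0$ and $Y$. By Lemma~\ref{lemma:core}(2), $\cB(Y_1)$ is a reduction of $\cB(Y_0)$ and of $\cB(Y)$. Minimality gives $\cB(Y_1)\cong\cB(Y_0)$.
\end{proof}

It follows that the isometry class of $\cB(Y_0)$ depends only on the $n.5$-equivalence class of $K$.

\begin{definition}
The \emph{core} of $K$ is $\cB_n(K):=\cB(Y_0)$.
\end{definition}

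\begin{lemma}\label{lemma:sum}
For any two knots, $\cB_n(K\#J)\preceq\cB_n(K)\oplus\cB_n(J)$.
\end{lemma}

\begin{proof}
Choose chains $Y$ from $K$ to $K$ and $Y'$ from $J$ to $J$ that realize the cores. Appending blocks does not change a minimal core, so we may assume that the two chains have the same number of blocks. Let their $i$th blocks come from solutions $W_i$ for $K_{i-1}\#-K_i$ and $W_i'$ for $J_{i-1}\#-J_i$. Then $C\cup W_i\cup W_i'$ is an $n.5$-solution for $(K_{i-1}\#J_{i-1})\#-(K_i\#J_i)$. By \eqref{equation:C} and Mayer--Vietoris, the module $\cL$ of the resulting block is the direct sum of those of the two given blocks.

Glue the new blocks to a chain $Y''$ from $K\#J$ to itself. For any two consecutive chains, Mayer--Vietoris shows that $(a,c)\in\cL(Y_1\cup Y_2)$ if and only if there is $b$ with $(a,b)\in\cL(Y_1)$ and $(-b,c)\in\cL(Y_2)$. Hence $P(Y'')=P(Y)\oplus P(Y')$, and $\cB(Y'')\cong\cB_n(K)\oplus\cB_n(J)$. Now apply Proposition~\ref{proposition:minimal}.
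\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:main}

The construction of the tower can start from a representation of any order, so we carry it out in that generality.

\begin{theorem}\label{theorem:relative}
Let $0\le m<n$. Let $Y$ be an $n.5$-chain from $K$ to $J$, and let $\Phi$ be a representation of order $m$ on $Y$ with restriction $\phi$ to $M(K)$. Put $\cB=\cB(Y,\Phi)$. Then there is a constant tower of height $n$ over $\phi$ such that $P(\phi)^\perp/P(\phi)=\cB$ and
\[
P(\psi)^\perp/P(\psi)\preceq\cB\otimes_{\cR_m}\cR_k
\]
for every member $\psi$ of order $k<n$.
\end{theorem}

For instance, if $H_1(M(K);\cR_m)$ and $H_1(M(J);\cR_m)$ have no common composition factor, then $\cB=0$ by Lemma~\ref{lemma:core}(1), and all the $P(\psi)$ are self-annihilating. For $m\ge1$ this places no condition on $\Delta_K$ and $\Delta_J$.

\begin{proof}
Let $E=Y\cup_{M(J)}\overline Y$, a chain from $K$ to $K$. Composing $\Phi$ with the folding map $E\to Y$ gives a representation $\Phi_E$ that restricts to $\phi$ on both ends. Since $Y$ is a retract of $E$, we have $P(E,\Phi_E)=P(Y,\Phi)$. Hence $\cB(E,\Phi_E)=\cB$.

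Let $E^j$ denote $j$ copies of $E$ glued end to end, with $E^0=M(K)\times[0,1]$. We construct the tower by induction on the order, and keep the following property for each member $\psi$ of order $k$.
\begin{itemize}
\item[$(*)$] The representation $\psi$ on the initial end of $E^{k-m}$ extends to a representation $\Psi$ on $E^{k-m}$ whose restriction to the terminal end is conjugate to $\iota\phi$.
\end{itemize}
For $\psi=\phi$ this is clear.

Suppose that $\psi$ has order $k<n$ and satisfies $(*)$. Attach one more copy of $E$ at the terminal end. A conjugate of $\iota\Phi_E$ agrees with $\Psi$ along the common boundary. By van Kampen's theorem, $\Psi$ extends to a representation $\Psi'$ of order $k$ on $E^{k-m+1}$ that is conjugate to $\iota\Phi_E$ on the new copy. In particular, $\Psi'$ is conjugate to $\iota\phi$ on the new terminal end. Define
\[
P(\psi):=P(E^{k-m+1},\Psi').
\]
Since $k+1\le n$, this submodule is isotropic. Parts (2) and (3) of Lemma~\ref{lemma:core}, applied to the new copy, give
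\[
P(\psi)^\perp/P(\psi)=\cB(E^{k-m+1},\Psi')\preceq\cB(E,\iota\Phi_E)\cong\cB\otimes_{\cR_m}\cR_k.
\]
For $k=m$ the left side is $\cB(E,\Phi_E)=\cB$.

Let $x\in P(\psi)$. By Lemma~\ref{lemma:chain}(3), $\Psi'$ has a lift of order $k+1$ that restricts to $\psi_x$ on the initial end and to a conjugate of $\iota\phi$ on the terminal end. So $\psi_x$ satisfies $(*)$, and the induction is complete.

Finally, let $\psi$ be a member of order $k$ with $m<k\le n$. Apply Lemma~\ref{lemma:chain}(1) to the $n.5$-chain $E^{k-m}$ and the representation in $(*)$. As $\iota$ is injective, we get
\[
\rho(M(K),\psi)=\rho(M(K),\iota\phi)=\rho(M(K),\phi).
\]
Hence the tower is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $J$ is $n.5$-equivalent to $K$, choose an $n.5$-chain $Y$ from $K$ to $J$. By Proposition~\ref{proposition:minimal} and Lemma~\ref{lemma:core}(1),
\[
\cB_n(K)\preceq\cB(Y)\preceq H_1(M(J);\cR_0).
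\]
This is (1). For (2), apply Theorem~\ref{theorem:relative} with $m=0$ to a chain from $K$ to $K$ whose core is $\cB_n(K)$.

For (3), write $A_{(K)}$ for the submodule of a linking form $A$ over $\Q[t^{\pm1}]$ that is annihilated by a power of $\Delta_K$. It is an orthogonal summand, and $B\preceq A$ implies $B_{(K)}\preceq A_{(K)}$. By (1) and coprimality, $\cB_n(K)_{(K)}=\cB_n(K)$ and $\cB_n(\pm J)_{(K)}=0$. Apply Lemma~\ref{lemma:sum} to $K\#J$, and then to $(K\#J)\#-J$, which is concordant to $K$. We obtain
\[
\cB_n(K\#J)_{(K)}\preceq\cB_n(K)\preceq\cB_n(K\#J)_{(K)}.
\]
So these forms are isometric, and the same holds with $K$ and $J$ exchanged. By (1), $\cB_n(K\#J)$ is the orthogonal sum of $\cB_n(K\#J)_{(K)}$ and $\cB_n(K\#J)_{(J)}$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:realization}}\label{section:realization}

As in Cochran--Teichner \cite{CT} and Cochran--Kim \cite{CK}, we infect $R$ along a finite set of iterated commutators on a Seifert surface. We check that one of them survives by a fixed point argument. We may assume $g\ge1$.

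Let $F$ be a genus $g$ surface with one boundary component, and let $a_1,\dots,a_{2g}$ generate $\pi_1(F)$. Define finite sets $S_k\subset\pi_1(F)^{(k-1)}$ by
\[
S_1=\{a_1,\dots,a_{2g}\},\qquad S_{k+1}=\{[u,a_iua_i^{-1}] : u\in S_k,\ 1\le i\le 2g\}.
\]

\begin{lemma}\label{lemma:survive}
Suppose that $F$ is a Seifert surface for a knot $K$, with nonsingular Seifert matrix.
\begin{enumerate}
\item For every representation $\psi$ of order $k$ on $M(K)$, we have $\dim\cA(\psi)\ge2g-2$, and $H_1(F;\cR_k)\to\cA(\psi)$ is onto.
\item Let $\psi_0=\epsilon$ and $\psi_{k+1}=(\psi_k)_{x_k}$ for $0\le k<n$, where every $x_k\in\cA(\psi_k)$ is nonzero. Then $\psi_n(u)\ne1$ for some $u\in S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $M(K)$ open along the capped surface $\widehat F$. As the Seifert matrix is nonsingular, the result is a rational homology cobordism between two copies of $\widehat F$. Its fundamental group maps to $\Gamma_k^{(1)}$. By \cite[Proposition~2.10]{COT1}, a finite free complex over the group ring of a poly-(torsion-free abelian) group that is acyclic over $\Q$ is acyclic over the skew field of fractions. So the cobordism is also a homology cobordism over $\K_k$. Now $\cA(\psi)$ is the first homology of the infinite cyclic cover with coefficients in $\K_k$, and this cover is a union of copies of the cobordism. Hence $\cA(\psi)\cong H_1(\widehat F;\K_k)$, whose dimension is at least $-\chi(\widehat F)$. This proves (1).

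For (2), put $N_k=\cK_k/\cR_k$. The group $\Gamma_{k+1}=N_k\rtimes\Gamma_k$ acts on $N_k$ by affine maps, and so does $\pi_1(F)$, through $\psi_{k+1}$. By (F3) and the surjectivity in (1), the class of $x_k$ restricts to a nonzero class in $H^1(F;N_k)$. This says that no point of $N_k$ is fixed by all of $\pi_1(F)$. For $k=0$ it follows that $\psi_1(a_i)\ne1$ for some $i$.

Suppose that $1\le k<n$ and that $\gamma=\psi_k(u)\ne1$ for some $u\in S_k$. Since $\gamma\in\Gamma_k^{(1)}$, the element $1-\gamma$ is a unit of $\cR_k$. Therefore $u$ has exactly one fixed point $v\in N_k$. Choose $a_i$ with $a_iv\ne v$. The only fixed point of $a_iua_i^{-1}$ is $a_iv$, so this element moves $v$. An affine map commuting with $u$ would have to fix $v$. Hence $\psi_{k+1}([u,a_iua_i^{-1}])\ne1$, and (2) follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:realization}]
Let $F$ be a Seifert surface for $R$ with matrix $V$. Choose $c$ with $|\rho(M(R),\theta)|<c$ for all homomorphisms $\theta$, and a knot $T$ with Arf invariant zero and $\rho_0(T)>2c$. A sum of a large even number of trefoils of the appropriate sign will do.

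For $u\in S_n$, push a loop representing $u$ off $F$ to get a curve $\eta_u$. It lies in $\pi_1(M(R))^{(n)}$. After crossing changes away from $F$, the curves $\eta_u$ form an unlink. Let $K$ be obtained by replacing a neighborhood of each $\eta_u$ with the exterior $X_u$ of $T$, the meridian of $T$ being glued to the longitude of $\eta_u$. Then $F$ is a Seifert surface for $K$ with matrix $V$. The knot $K\#-R$ is obtained in the same way from the slice knot $R\#-R$. Infection along curves in the $n$th derived subgroup by knots of Arf invariant zero preserves $n$-solvability \cite[Proposition~3.1]{COT2}, so $K\#-R\in\cF_n$.

Put $\pi=\pi_1(M(K))$. Collapsing each $X_u$ to a solid torus gives a map $f\colon M(K)\to M(R)$ that is the identity on $F$. The map $f_*$ is onto, and its kernel is normally generated by the subgroups $\pi_1(X_u)^{(1)}$. If $\Ker f_*\subset\pi^{(j)}$ with $j\le n$, then the meridian of $X_u$ lies in $\pi^{(j)}$, because its image $\eta_u$ lies in the $j$th derived subgroup. The meridian normally generates $\pi_1(X_u)$, so $\Ker f_*\subset\pi^{(j+1)}$. By induction $\Ker f_*\subset\pi^{(n+1)}$. Hence every representation $\psi$ of order $n$ on $M(K)$ has the form $\theta f_*$. The satellite formula \cite[Lemma~2.3]{CHL09} then reads
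\begin{equation}\label{equation:satellite}
\rho(M(K),\psi)=\rho(M(R),\theta)+\rho_0(T)\cdot\#\{u\in S_n:\psi(u)\ne1\}.
\end{equation}

Take the tower of Theorem~\ref{theorem:main}(2), and suppose that $P(\epsilon)\ne0$. Since $\Delta_K$ has no linear factor, $\dim P(\epsilon)\ge2$. So $\dim\cB_n(K)\le2g-4$. For every member $\psi$ of order less than $n$, Lemma~\ref{lemma:survive}(1) now gives
\[
\dim P(\psi)^\perp/P(\psi)\le2g-4<\dim\cA(\psi),
\]
whence $P(\psi)\ne0$. We can therefore climb the tower using nonzero elements $x_0,\dots,x_{n-1}$. By Lemma~\ref{lemma:survive}(2) and \eqref{equation:satellite}, the resulting member satisfies $\rho(M(K),\psi_n)>-c+2c=c$. But the tower is constant, so $\rho(M(K),\psi_n)=\rho_0(K)=\rho_0(R)<c$. This contradiction shows that $P(\epsilon)=0$, that is, $\cB_n(K)\cong\cA(\epsilon)$. The last assertion follows from Theorem~\ref{theorem:main}(1).
\end{proof}

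\section{Proof of Theorem~\ref{theorem:double}}\label{section:double}

We again stack blocks, now alternating between the two solutions. Write $A_K=H_1(M(K);\Lambda)$. This module has a square presentation matrix and no $\Z$-torsion, it is annihilated by $\Delta_K$, and it carries the nonsingular Blanchfield form with values in $\Q(t)/\Lambda$. The following lemma starts the induction.

\begin{lemma}\label{lemma:start}
Let $X$ be a connected spin $4$-manifold of signature zero with $\partial X=M(K)$ and $H_1(M(K))\cong H_1(X)$. Suppose that $A_K\to H_1(X;\Lambda)$ is onto, and that its kernel $P$ is a direct summand with $P=P^\perp$. Then the connected sum of $X$ with some number of copies of $S^2\times S^2$ is a $1$-solution for $K$.
\end{lemma}

\begin{proof}
Put $M=M(K)$ and $H=H_1(X;\Lambda)$. We suppress the involution in duality isomorphisms. Since $H_i(X,M;\Lambda)=0$ for $i\le1$, we have
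\[
H_2(X;\Lambda)\cong H^2(X,M;\Lambda)\cong\Hom(H_2(X,M;\Lambda),\Lambda).
\]
As $\Lambda$ has global dimension two, this dual module is projective, hence free \cite{Swan}. Its rank is $b_2(X)$, because $H_*(X;\Q(t))$ is concentrated in degree two and $\chi(X)=b_2(X)$.

The module $H$ is isomorphic to a summand of $A_K$, so $\Ext^2(H,\Lambda)=0$. The universal coefficient spectral sequence for $H^2(X;\Lambda)$ then gives an exact sequence
\[
0\to\Ext^1(H,\Lambda)\to H_2(X,M;\Lambda)\to\Hom(H_2(X;\Lambda),\Lambda)\to0.
\]
The boundary map carries $\Ext^1(H,\Lambda)=\Hom(A_K/P,\Q(t)/\Lambda)$ onto $P^\perp\subset A_K$. Since $P^\perp=P$ is the whole image of the boundary map, every element of $H_2(X,M;\Lambda)$ is the sum of an element of $\Ext^1(H,\Lambda)$ and a class from $H_2(X;\Lambda)$. So the adjoint of the intersection form on the free module $H_2(X;\Lambda)$ is onto, and the form is nonsingular.

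Setting $t=1$ yields a unimodular form of rank $b_2(X)$, which must be the ordinary intersection form of $X$. That form is even. Hence the diagonal entries of the form over $\Lambda$ have even constant term, and it defines a class in $L_4(\Z[\Z])$. This group is infinite cyclic and detected by the signature \cite{Sha}. So the form becomes hyperbolic after adding hyperbolic planes, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:double}]
Neither the Alexander polynomial nor weak double solvability changes when a knot is replaced by its inverse. So we may assume that $K\#-J$ has $h$-solutions $W^\pm$ as in the definition. Let $Z^\pm=C\cup W^\pm$ be the associated blocks from $K$ to $J$, and let $P^\pm$ be the kernel of $A_K\oplus A_J\to H_1(Z^\pm;\Lambda)$. By \eqref{equation:C} and the hypothesis, these two maps are onto and $A_K\oplus A_J=P^+\oplus P^-$.

Choose $u,v\in\Lambda$ such that $u\Delta_J+v\Delta_K$ is a nonzero integer $N$. If $(a,b)\in P^\pm$, then $(Na,0)=u\Delta_J\cdot(a,b)\in P^\pm$. A direct summand of a $\Z$-torsion-free module is closed under division by $N$, so $(a,0)\in P^\pm$. Thus $P^\pm=P_K^\pm\oplus P_J^\pm$, where
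\begin{equation}\label{equation:split}
\begin{gathered}
A_K=P_K^+\oplus P_K^-,\qquad A_J=P_J^+\oplus P_J^-,\\
H_1(Z^\pm;\Lambda)=A_K/P_K^\pm\oplus A_J/P_J^\pm.
\end{gathered}
\end{equation}
By Lemma~\ref{lemma:chain}(2) with $k=0$, the submodules $P_K^\pm\otimes\Q$ and $P_J^\pm\otimes\Q$ are self-annihilating. The values of the Blanchfield form of $K$ have the primitive polynomial $\Delta_K$ as a denominator, so by Gauss's lemma they vanish if and only if they vanish rationally. Since $P_K^\pm$ is a direct summand, it follows that $P_K^\pm=(P_K^\pm)^\perp$. The same holds for $J$.

We prove the following statement for $s=h$ by induction. Together with \eqref{equation:split}, it gives the theorem.
\begin{itemize}
\item[$(*_s)$] For $L=K$ and $L=J$, and for each sign, there is an $s$-solution $V_L^\pm$ for $L$ such that $A_L\to H_1(V_L^\pm;\Lambda)$ is onto with kernel $P_L^\pm$.
\end{itemize}
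We construct $V_K^\pm$ only; for $J$ one uses the reversed blocks.

Both steps use manifolds $X=Z^\pm\cup_{M(J)}U$, where $U$ is spin, $\partial U=M(J)$ and $H_1(M(J))\cong H_1(U)$. The capped Seifert surfaces are null-homologous in $W^\pm$ and in $U$. So Mayer--Vietoris gives $H_1(M(K))\cong H_1(X)$ and an orthogonal decomposition $H_2(X)=H_2(W^\pm)\oplus H_2(U)$. The intersection form of $X$ is therefore even, and $H_1(X)$ is torsion-free, so $X$ is spin.

First let $s=1$. The knot $K\#-J$ is algebraically slice, hence so is $J$ by coprimality \cite{Lev}. In particular $J$ has a $0$-solution \cite[Remark~1.3]{COT1}. Surgery on suitably framed circles turns it into a spin manifold $U$ with $\pi_1(U)=\Z$ and signature zero. Then $X=Z^\pm\cup U$ has signature zero, and $H_1(X;\Lambda)=A_K/P_K^\pm$ by \eqref{equation:split}. Lemma~\ref{lemma:start} gives $(*_1)$.

Now assume $(*_s)$ with $1\le s<h$, and take $U=V_J^\mp$, with the opposite sign. Put $X=Z^\pm\cup U$ and $\pi=\pi_1(X)$. By Mayer--Vietoris, $H_1(X;\Lambda)$ is the cokernel of the map
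\[
A_J\longrightarrow(A_K/P_K^\pm\oplus A_J/P_J^\pm)\oplus A_J/P_J^\mp.
\]
By \eqref{equation:split}, this map is an isomorphism onto the last two summands. Hence $H_1(X;\Lambda)=A_K/P_K^\pm$, and $H_1(U;\Lambda)\to H_1(X;\Lambda)$ is zero. The latter means that $\pi_1(U)^{(1)}$ maps into $\pi^{(2)}$. Therefore $\pi_1(U)^{(j)}$ maps into $\pi^{(j+1)}$ for all $j\ge1$.

It follows that the classes $\ell_i,d_i$ of the $s$-solution $U$ push forward to classes in $X$ satisfying the intersection conditions of an $(s+1)$-solution. The classes of $W^\pm$ satisfy those of an $h$-solution. The two families are orthogonal, and together they have $b_2(X)$ members. So $X$ is a $\min(s+1,h)$-solution, which proves $(*_{\min(s+1,h)})$. After finitely many steps we reach $(*_h)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cha} J.~C. Cha, \emph{Primary decomposition in the smooth concordance group of topologically slice knots}, Forum Math. Sigma \textbf{9} (2021), e57.

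\bibitem{CG} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

\bibitem{CHL09} T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

\bibitem{CHL11} T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Primary decomposition and the fractal nature of knot concordance}, Math. Ann. \textbf{351} (2011), 443--508.

\bibitem{CK} T.~D. Cochran and T.~Kim, \emph{Higher-order Alexander invariants and filtrations of the knot concordance group}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1407--1441.

\bibitem{COT1} T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem{COT2} T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

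\bibitem{CT} T.~D. Cochran and P.~Teichner, \emph{Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007), 337--379.

\bibitem{Kaw} A.~Kawauchi, \emph{A survey of knot theory}, Birkh\"auser, Basel, 1996.

\bibitem{KKK} M.~H. Kim, S.-G. Kim, and T.~Kim, \emph{Primary decomposition of knot concordance and von Neumann rho-invariants}, Proc. Amer. Math. Soc. \textbf{149} (2021), 439--447.

\bibitem{SGKim} S.-G. Kim, \emph{Polynomial splittings of Casson--Gordon invariants}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005), 59--78.

\bibitem{KK08} S.-G. Kim and T.~Kim, \emph{Polynomial splittings of metabelian von Neumann rho-invariants of knots}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4079--4087.

\bibitem{KK14} S.-G. Kim and T.~Kim, \emph{Splittings of von Neumann rho-invariants of knots}, J. Lond. Math. Soc. (2) \textbf{89} (2014), 797--816.

\bibitem{KK16} S.-G. Kim and T.~Kim, \emph{Polynomial splittings of correction terms and doubly slice knots}, arXiv:1611.07656.

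\bibitem{TKim06} T.~Kim, \emph{New obstructions to doubly slicing knots}, Topology \textbf{45} (2006), 543--566.

\bibitem{TKim17} T.~Kim, \emph{Knots having the same Seifert form and primary decomposition of knot concordance}, arXiv:1708.05962.

\bibitem{Lev} J.~Levine, \emph{Invariants of knot cobordism}, Invent. Math. \textbf{8} (1969), 98--110.

\bibitem{Sha} J.~L. Shaneson, \emph{Wall's surgery obstruction groups for $G\times\Z$}, Ann. of Math. (2) \textbf{90} (1969), 296--334.

\bibitem{Swan} R.~G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. \textbf{237} (1978), 111--120.

\end{thebibliography}

\end{document}
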